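\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bJ}{\mathbf J}
\newcommand{\be}{\mathbf e}
\newcommand{\DD}{\mathsf D}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Aggregation kinetics at sedimentation: rate kernels with guaranteed accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the aggregation rate of sedimenting Brownian particles at arbitrary P\'eclet number $\mu$. For particles of any shape in any incompressible relative flow, we prove that the advective increment of the rate, divided by $\mu$, is a positive-real function of $\mu$. Finitely many values of the rate then give explicit rational upper and lower bounds at every other $\mu$, with an error known in advance. Over four decades of $\mu$, 19 values guarantee a relative error below $0.66\%$, and 39 values one below $1.2\times10^{-5}$. For two spheres with full hydrodynamic interactions and a finite capture gap, we prove that the relative correction to the ballistic rate decays as $\mu^{-2/3}$ and find its coefficient. For spheres in incompressible flow, the two results give a single rational kernel of any prescribed accuracy on the whole range $0\le\mu<\infty$. The approximant of Zagidullin \emph{et al.} misses this correction and is $8.7\%$ too low at $\mu=8$. We also propose a cubic formula without fitted constants. It is within $0.21\%$ of the exact rate at the points tested, although we do not prove this uniformly.
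\end{abstract}

\maketitle

\section{Introduction}

Soot in air, flocs in water and marine snow all grow while they settle. Aggregates of sizes $i$ and $j$ merge at the rate $K_{ij}n_in_j$, where $n_i$ and $n_j$ are their concentrations, and a kinetic model needs the kernel $K_{ij}$ for every pair of sizes.

Let $R$ be the capture distance of a pair, $D$ its relative diffusion coefficient and $v$ its relative settling speed. Without hydrodynamic interactions, diffusion alone gives $K^{\rm dif}=4\pi DR$, and settling alone gives $K^{\rm bal}=\pi R^2v$ \cite{Smol}. In general
\begin{equation}\label{KF}
K=4\pi DR\,F(\mu),\qquad \mu=\frac{vR}{2D},
\end{equation}
and the P\'eclet number $\mu$ passes through many decades as the aggregates grow. Zagidullin, Smirnov, Matveev and Brilliantov \cite{Zag} joined the two limits by the approximant
\begin{equation}\label{Pade}
F_{\rm P}(\mu)=\frac{1+\frac53\mu+\frac13\mu^2}{1+\frac23\mu},
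\end{equation}
which they compared with a numerical solution for $0.01\le\mu\le100$. They included hydrodynamic interactions phenomenologically.

For non-interacting spheres an exact series is known. It was found by Simons, Williams and Cassell \cite{SWC}, evaluated by Sajo \cite{Sajo}, and proved for the Wiener sausage with drift by Hamana and Matsumoto \cite{HM}. It suffers from exponentially large cancellations at large $\mu$, and it does not extend to other shapes or flows. For interacting drops, Zinchenko and Davis computed the rate numerically by analytic continuation in the P\'eclet number \cite{ZD94,ZD95}. At large $\mu$ they found relative corrections of order $\mu^{-1/2}$, and of order $\mu^{-2/3}$ for bubbles in shear. For small particles captured by a sphere in Stokes flow, Turczynowicz \emph{et al.} \cite{Tur} proposed a closed formula that differs from their simulations by up to $20\%$. We know of no approximant for these problems with a proven error.

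Our goal is to supply one. We obtain rational bounds, with the error estimate (\ref{err}), for any shape and any incompressible flow. We prove the large-$\mu$ law (\ref{law}), which includes the hydrodynamic corrections to both the relative velocity and the relative diffusivity. For spheres in incompressible flow we combine the two into the kernel (\ref{global}), which is uniformly accurate for all $\mu$.

Several ideas are borrowed. The spectral argument is that of Avellaneda and Majda for effective diffusivities, where it also leads to Pad\'e bounds \cite{AM,Iter}. We apply it to an absorbing body in an unbounded flow. The recursion for positive-real functions is due to Richards \cite{Rich}, the contraction coefficient to Birkhoff \cite{Birk}, and geometric spacing of nodes to Newman \cite{New}. In uniform flow, $F$ is related to a forward scattering amplitude at imaginary wave number. In that special case our analytic structure and our correction have counterparts in the dispersion relation \cite{Nuss} and in the edge term of Rubinow and Wu \cite{RW}.

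In Sec.~II we formulate the model and prove these results. In Sec.~III we compare the formulas with exact values, and in Sec.~IV we summarize them and state their limitations.

\section{Aggregation model of sedimenting particles}

We consider a dilute suspension and measure lengths in units of $R$. The relative velocity of a pair is $v\bu$, and its relative diffusion tensor is $D\DD$. Let $B$ be the set of separations at which the particles stick, and let $\boldsymbol\nu$ be its outward normal. The steady reduced concentration obeys
\begin{equation}\label{main}
\nabla\cdot(\DD\nabla n-2\mu\bu n)=0,\quad n|_{\partial B}=0,\quad n|_\infty=1,
\end{equation}
and the reduced rate is $F=(4\pi)^{-1}\oint_{\partial B}\boldsymbol\nu\cdot\DD\nabla n\,dS$. We treat two models.

In \emph{model I}, $B$ is any smooth bounded body with connected exterior, and $\DD$ is the unit tensor. The field $\bu$ is smooth, bounded and divergence-free, with no net flux through $\partial B$. This covers non-spherical particles of fixed orientation, as well as small particles carried by the flow around a large one.

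In \emph{model II}, $B$ is the unit ball and the particles interact hydrodynamically. In Batchelor's notation \cite{Bat}, with the polar axis $z$ along the relative velocity of distant particles,
\begin{align}
\bu&=L(r)\cos\theta\,\be_r-M(r)\sin\theta\,\be_\theta,\nonumber\\
\DD&=G(r)\,\be_r\be_r+H(r)(\mathsf I-\be_r\be_r).\label{mob}
\end{align}
We assume that $L,M,G,H$ are smooth and positive for $r\ge1$, and that they equal $1+O(r^{-1})$, with $j$th derivatives $O(r^{-1-j})$. For rigid interacting spheres, positivity at $r=1$ means that capture occurs at a nonzero gap, set for instance by roughness. Here $\bu$ need not be divergence-free. At infinity we require only that $n$ be bounded and tend to $1$ as $z\to-\infty$.

The problem of Ref.~\cite{Zag} has $L=M=G=H=1$ and belongs to both models. So does the problem of Ref.~\cite{Tur}.

\subsection*{Dependence on the P\'eclet number in model I}

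We first confine the problem to $r<\ell$. Let $\phi_\ell$ solve $\Delta\phi_\ell=2\mu\bu\cdot\nabla\phi_\ell$, with $\phi_\ell=1$ on $\partial B$ and $\phi_\ell=0$ at $r=\ell$. Let $F_\ell$ be the rate for $n=1-\phi_\ell$. By the maximum principle $\phi_\ell$ increases with $\ell$, so $F_\ell$ decreases.

Multiply the equation by $\phi_\ell$ and integrate. The advective term is proportional to the net flux through $\partial B$ and drops out, leaving
\begin{equation}\label{energy}
4\pi F_\ell=\int|\nabla\phi_\ell|^2\,dV .
\end{equation}
By Sobolev's inequality the limit of $\phi_\ell$ lies in $L^6$. Its gradient is bounded by local elliptic estimates \cite{GT}, so it vanishes at infinity. It therefore gives the solution of Eq.~(\ref{main}), and $F_\ell\downarrow F$.

Write $\phi_\ell=h+w$, where $h$ is the solution for $\mu=0$. Then $w$ belongs to the Hilbert space $H^1_0$ of functions that vanish on both boundaries, with the product $(w,g)=\int\nabla w\cdot\nabla g$. Define an operator $S$ and an element $f$ of this space by
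\begin{equation}
(Sw,g)=2\!\int\! g\,\bu\cdot\nabla w,\qquad (f,g)=2\!\int\! g\,\bu\cdot\nabla h .
\end{equation}
The operator $S$ is bounded, and it is antisymmetric because $\nabla\cdot\bu=0$. Since $(h,g)=0$ for all $g\in H_0^1$, the equation becomes $(1+\mu S)w=-\mu f$. Equation~(\ref{energy}) and the spectral theorem for $-S^2\ge0$ now give
\begin{align}
F_\ell(\mu)-F_\ell(0)&=\frac{\mu^2}{4\pi}\bigl(f,(1-\mu^2S^2)^{-1}f\bigr)\nonumber\\
&=\int_0^\infty\frac{\mu^2\,d\sigma_\ell(\lambda)}{1+\lambda^2\mu^2},\label{spec}
\end{align}
where $\sigma_\ell$ is a positive measure. In particular, $F$ is nondecreasing in $\mu$.

Divide Eq.~(\ref{spec}) by $\mu$. The integrand becomes $1/(\mu^{-1}+\lambda^2\mu)$, whose real part is positive for ${\rm Re}\,\mu>0$. Analytic functions with values in a half-plane form a normal family, and ours converge on the positive axis as $\ell\to\infty$. By Vitali's theorem the limit
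\begin{equation}\label{Z}
Z(\mu)=\frac{F(\mu)-F(0)}{\mu}
\end{equation}
is analytic for ${\rm Re}\,\mu>0$, with ${\rm Re}\,Z\ge0$. It is real on the positive axis. Unless $Z\equiv0$, the minimum principle gives ${\rm Re}\,Z>0$, so that $Z$ is a \emph{positive-real function}.

Equation~(\ref{spec}) also controls small $\mu$. For the unit ball, $F_\ell(0)=1+1/(\ell-1)$ and $\int h^2=4\pi(\ell-1)/3$. Integration by parts gives $(f,g)=-2\int h\,\bu\cdot\nabla g$. Hence $(f,f)\le4u_*^2\int h^2$, where $u_*=\sup|\bu|$. Using $F\le F_\ell\le F_\ell(0)+\mu^2(f,f)/4\pi$ and minimizing over $\ell$, we obtain
\begin{equation}\label{small}
1\le F(\mu)\le1+4u_*\mu/\sqrt3 .
\end{equation}

\subsection*{Large P\'eclet numbers in model II}

Put $\eps=1/(2\mu)$, $\delta=\eps^{1/3}$ and $\bJ(n)=\bu n-\eps\DD\nabla n$. The inward flux of $\bJ(n)$ through the unit sphere is $K/(vR^2)$. Throughout, $\eps$ is small and $C$ denotes constants independent of it. Note that $u_z=L\cos^2\theta+M\sin^2\theta\ge u_0$ for some $u_0>0$.

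We shall use one standard estimate \cite{GT}. When lengths are stretched by $1/\eps$, our equations become uniformly elliptic with bounded coefficients. Thus $\eps$ times the gradient of a solution is controlled by the solution in a ball of radius $\eps$, also at the boundary. For an interior ball, and an equation with no source or zeroth-order term, it is at most $C$ times the oscillation of the solution in the ball.

\emph{Reference density.} Define
\begin{equation}\label{q}
q(r)=\frac1{L(r)}\exp\Bigl[-2\int_r^\infty\frac{M-L}{r'L}\,dr'\Bigr],\quad E=q(1)L(1).
\end{equation}
Differentiation shows that $\nabla\cdot(q\bu)=0$. The number $E$ is the known collision efficiency without diffusion \cite{Davis}.

Let $\chi(z)=\pi/2+\arctan z$. Since $\nabla\cdot(\DD\nabla q)=O(r^{-2})$, $r^{-2}\le2\chi'$ and $|\chi''|\le\chi'$, we have
\[
\nabla\cdot\bJ\bigl(q\pm\gamma_0\eps q\chi\bigr)=\eps\chi'\bigl[\pm\gamma_0qu_z+O(1+\gamma_0\eps)\bigr].
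\]
For a large fixed $\gamma_0$, the functions $q(1\pm\gamma_0\eps\chi)$ are therefore a positive supersolution and a positive subsolution. Between them lies a solution $n_0$ of $\nabla\cdot\bJ(n_0)=0$ with $n_0=q$ on the sphere.

The difference $n_0-q$ is $O(\eps)$ and solves an equation with an $O(\eps)$ source. The local estimate gives $|\nabla n_0|\le C$. Hence $\bU=\bJ(n_0)$ satisfies
\begin{equation}\label{U}
\nabla\cdot\bU=0,\qquad \bU=q\bu+O(\eps).
\end{equation}

Write $n=n_0(1-\phi)$, so that $\bJ(n)=\bU(1-\phi)+\eps n_0\DD\nabla\phi$. Then $\phi$ solves the first of the two equations
\begin{align}
\eps\nabla\cdot(n_0\DD\nabla\phi)-\bU\cdot\nabla\phi&=0,\nonumber\\
\eps\nabla\cdot(n_0\DD\nabla\psi)+\bU\cdot\nabla\psi&=0.\label{pair}
\end{align}
The diffusion generated by the first operator either hits the sphere or escapes to $z=-\infty$. The boundary conditions thus identify $\phi$ with its hitting probability. We let $\psi$ be the hitting probability for the second operator.

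Let $w$ stand for either $\psi$ or the mirror image of $\phi$ in the plane $z=0$. Dividing Eqs.~(\ref{pair}) by $n_0$, we see that in both cases $w$ is the hitting probability for a generator
\begin{equation}
\LL=\bu\cdot\nabla+\eps(\DD:\nabla\nabla+\mathbf b\cdot\nabla),\qquad|\mathbf b|\le C .
\end{equation}
It lies below any $W\ge0$ that satisfies $\LL W\le0$ and dominates it on the boundary.

\emph{Bounds on $w$.} Choose $A\ge1$ such that $L\cos\theta+Au_z\ge1$, and let
\[
W_1=\exp[-\kappa(r+Az-1-A)/\eps].
\]
Then $W_1\ge1$ on the sphere, and $\eps\LL W_1/W_1\le-\kappa+C\kappa^2+C\kappa\eps$. This is negative for a small fixed $\kappa>0$. Hence $w\le W_1$. With $r_0=2A+4$, it follows that
\begin{equation}\label{far}
w\le e^{-\kappa r/(2\eps)}\quad\text{for } r\ge r_0,\ z\ge-1/A .
\end{equation}

In the shell $1\le r\le r_0$ we use the variables $y=(r-1)/\delta^2$ and $\zeta=z/\delta$. Let $W_2=e^{-y+P(\zeta)}$, where $P=\gamma\,[\max(\zeta_1-\zeta,0)]^2$. Differentiation gives
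\[
\delta\frac{\LL W_2}{W_2}\le-\frac{L\zeta}{r}-u_0|P'|+C+C\delta^2(P'^2+|P''|),
\]
with $C$ independent of $\gamma$ and $\zeta_1$. In the shell $|\zeta|\le r_0/\delta$, so $\delta^2|P'|\to0$ uniformly. For small $\delta$ the right side is thus at most $-L\zeta/r-u_0|P'|/2+C+1$.

First choose $\zeta_1>1$ so large that this expression is negative for $\zeta\ge\zeta_1-1$. Then choose $\gamma\ge A^2r_0$ so large that it is negative for $\zeta\le\zeta_1-1$. This is possible because there $|P'|=2\gamma(\zeta_1-\zeta)$ and $\zeta_1-\zeta\ge1$.

At $r=1$ we have $W_2\ge1$. At $r=r_0$ we have $W_2\ge w$, by Eq.~(\ref{far}) if $z\ge-1/A$, and because $P\ge y$ otherwise. Therefore
\begin{equation}\label{near}
w\le e^{-y+P(\zeta)}\quad\text{for }1\le r\le r_0 .
\end{equation}

\emph{Grazing trajectories.} Rescale the time of the diffusion as $t=\delta s$. While $y$ and $\zeta$ remain bounded, It\^o's formula gives
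\begin{align*}
dy&=[L\zeta/r+O(\delta^2)]\,ds+\sqrt{2G}\,d\mathcal W,\\
d\zeta&=[u_z+O(\eps)]\,ds+O(\delta)\,d\mathcal W',
\end{align*}
where $\mathcal W$ and $\mathcal W'$ are standard Brownian motions. From now on $L,M,G,q$ denote their values at $r=1$.

Let the starting point tend to $(y,0)$, with $y>0$, as $\delta\to0$. The coefficients converge uniformly on bounded sets. On every interval $[0,s_1]$ the process therefore converges in law to
\[
\zeta(s)=Ms,\qquad y(s)=y+\tfrac12LMs^2+\sqrt{2G}\,\mathcal W(s).
\]
The minimum of $y(s)$ has a continuous distribution, so the probability of a hit before $s_1$ converges.

For $Ms_1>\zeta_1$, the Markov property and Eq.~(\ref{near}) bound the limiting probability of a later hit by the mean of $\min(1,e^{-y(s_1)})$. This tends to zero as $s_1\to\infty$. Along every such sequence of starting points we conclude that
\begin{equation}\label{Q}
w\to Q(y)={\rm Prob}\Bigl\{\max_{s\ge0}\bigl[\sqrt{2G}\,\mathcal W(s)-\tfrac12LMs^2\bigr]>y\Bigr\}.
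\end{equation}

\emph{Total flux.} We use two currents of the kind familiar from transition path theory \cite{TPT},
\[
\bJ_-=\bU-\bJ(n),\qquad \bJ_+=\psi\bJ(n)+\eps n\DD\nabla\psi .
\]
Both are divergence-free by Eqs.~(\ref{U}) and (\ref{pair}), and $\bJ_+=\bJ(n)$ on the sphere. By Eq.~(\ref{far}) and the local estimate, $\bJ_-$ decays exponentially for $z\le0$ and $\bJ_+$ does so for $z\ge0$.

Apply the divergence theorem to each current in its half-space, outside the sphere, and add the results. The inward flux of $\bU$ through the hemisphere $z<0$ is $\pi E+O(\eps)$. We find
\begin{align}
\frac{K}{vR^2}={}&\pi E+O(\eps)+\int U_z\,[1-(1-\phi)(1-\psi)]\,dS\nonumber\\
&+\eps\int n_0\,\be_z\cdot\DD\,[(1-\phi)\nabla\psi-(1-\psi)\nabla\phi]\,dS .\label{plane}
\end{align}
The integrals run over $z=0$, $r>1$, where $dS=2\pi\delta^2(1+\delta^2y)\,dy$. The region $r>r_0$ contributes an exponentially small amount. In the rest, $\phi,\psi\le Ce^{-y}$ by Eq.~(\ref{near}).

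The second line of Eq.~(\ref{plane}) is $o(\delta^2)$. Indeed, the ring $r<1+\eps$ contributes $O(\eps)$. Elsewhere $\eps|\nabla w|$ is at most $C$ times the oscillation of $w$ in a ball of radius $\eps$. This ball shrinks to a point in the variables $(y,\zeta)$. The oscillation therefore tends to zero by Eq.~(\ref{Q}), and it is dominated by $Ce^{-y}$.

By dominated convergence, the first integral equals
\[
2\pi qM\delta^2\Bigl\{\int_0^\infty[1-(1-Q)^2]\,dy+o(1)\Bigr\}.
\]
The integral over $y$ is the mean of the larger of two independent copies of the maximum in Eq.~(\ref{Q}). This is the mean maximum over the whole line $-\infty<s<\infty$. By Brownian scaling it equals $c\,(2G)^{2/3}(LM)^{-1/3}$, where \cite{DS,JLM}
\begin{equation}
c=\Bigl\langle\max_{s\in\mathbb R}\bigl[\mathcal W(s)-s^2/2\bigr]\Bigr\rangle=0.996193\ldots
\end{equation}
Substituting $q=E/L$, we arrive at
\begin{equation}\label{law}
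K=\pi R^2vE\Bigl[1+2c\Bigl(\frac{GM}{L^2\mu}\Bigr)^{2/3}+o(\mu^{-2/3})\Bigr].
\end{equation}
Apart from $E$, the correction involves only three mobilities at the capture distance.

For non-interacting spheres, Eq.~(\ref{law}) reads
\begin{equation}\label{free}
F=\mu/2+c\,\mu^{1/3}+o(\mu^{1/3}).
\end{equation}
By contrast, $F_{\rm P}=\mu/2+7/4+o(1)$. No fixed rational function can reproduce the second term of Eq.~(\ref{free}).

For Stokes flow past a sphere of radius $\alpha R$, with $0\le\alpha<1$, we have $G=q=1$, $L=(1-\alpha)^2(2+\alpha)/2$ and $M=(1-\alpha)(4+\alpha+\alpha^2)/4$. Then
\begin{equation}\label{stokes}
F=\frac{L\mu}{2}+\frac c2\Bigl[\frac{(4+\alpha+\alpha^2)^2}{2+\alpha}\Bigr]^{1/3}\mu^{1/3}+o(\mu^{1/3}).
\end{equation}
The coefficient of $\mu^{1/3}$ increases with $\alpha$ from $0.996$ to $1.140$. The formula of Ref.~\cite{Tur} has $2^{-1/3}=0.794$ in its place. At any fixed size ratio, the true correction is thus asymptotically larger by a factor between $1.25$ and $1.44$.

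\subsection*{Rational bounds and the kernel for the whole range}

We return to model I. Suppose that $F(0)$ is known, together with $F$ at distinct positive nodes $\mu_1,\dots,\mu_N$. Starting from $Z_0=Z$, define
\begin{equation}\label{rec}
a_j=Z_{j-1}(\mu_j),\qquad Z_j=a_j\,\frac{\mu a_j-\mu_jZ_{j-1}}{\mu Z_{j-1}-\mu_ja_j}.
\end{equation}
The numbers $a_j$ follow from the data by arithmetic alone. The recursion is equivalent to
\begin{equation}\label{schwarz}
\frac{Z_{j-1}-a_j}{Z_{j-1}+a_j}=\frac{\mu_j-\mu}{\mu_j+\mu}\;\frac{Z_j-a_j}{Z_j+a_j}.
\end{equation}

If $Z_{j-1}$ is positive-real, the left side maps the right half-plane into the unit disk and vanishes at $\mu_j$. By the Schwarz lemma the last factor has modulus at most one. Hence $Z_j$ is positive-real too, unless it is identically $0$ or $\infty$. In that exceptional case the recursion stops and gives $Z$ exactly. Otherwise all $a_j$ are positive.

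For fixed $\mu>0$, solving Eq.~(\ref{rec}) gives $Z_{j-1}=T_j(Z_j)$, where
\begin{equation}\label{T}
T_j(x)=a_j\,\frac{\mu_jx+\mu a_j}{\mu x+\mu_ja_j}.
\end{equation}
The composition $T=T_1\circ\dots\circ T_N$ is a fractional-linear map with positive coefficients, so it is monotone on $[0,\infty]$. Since $Z=T(Z_N)$ and $Z_N>0$,
\begin{equation}\label{bounds}
F(\mu)\ \text{lies between}\ F(0)+\mu T(0)\ \text{and}\ F(0)+\mu T(\infty).
\end{equation}
Both bounds are rational in $\mu$. They are the best that positive-realness and the data allow: by Eq.~(\ref{schwarz}), every constant $Z_N>0$ produces a positive-real function with the same values at the nodes.

To estimate the gap, consider any map $x\mapsto(k_1x+k_2)/(k_3x+k_4)$ with positive coefficients. The modulus of its logarithmic slope is $|k_1k_4-k_2k_3|\,x/[(k_1x+k_2)(k_3x+k_4)]$. The maximum over $x>0$ is
\[
\tau=\frac{|\sqrt\varrho-1|}{\sqrt\varrho+1},\qquad \varrho=\frac{k_1k_4}{k_2k_3},
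\]
and $\varrho$ is the ratio of the values of the map at $\infty$ and at $0$. For $T_j$ we have $\varrho=(\mu_j/\mu)^2$. By the chain rule, the coefficient $\tau$ of $T$ therefore obeys
\begin{equation}
\tau\le\Pi(\mu)=\prod_{j=1}^N\frac{|\mu-\mu_j|}{\mu+\mu_j}.
\end{equation}

As the approximant we take
\begin{equation}\label{FN}
F_N(\mu)=F(0)+\mu\,\frac{2\,T(0)\,T(\infty)}{T(0)+T(\infty)}.
\end{equation}
The harmonic mean of $T(0)$ and $T(\infty)$ differs from any number between them by a relative amount of at most $|\varrho-1|/(\varrho+1)=2\tau/(1+\tau^2)$. Hence, for all $\mu>0$,
\begin{equation}\label{err}
|F_N-F|\le\frac{2\,\Pi}{1+\Pi^2}\,[F-F(0)].
\end{equation}
The prefactor depends only on the nodes, and not on the shape or the flow.

Each factor of $\Pi$ equals $\tanh(\frac12|\ln(\mu/\mu_j)|)$, and $\ln\tanh$ is concave. For geometrically spaced nodes, a product of equally many nearest factors on each side is therefore largest at the geometric midpoint between two nodes.

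Take the 19 nodes $2^{-9},2^{-8},\dots,2^9$. Every $\mu$ in $[2^{-7},2^7]$ has three nodes on each side, so
\[
\Pi\le(0.1716\times0.4776\times0.6996)^2<0.0033 .
\]
The relative error is thus below $0.66\%$ on a range that contains $[0.01,100]$. The 39 nodes $2^{j/2}$, $|j|\le19$, provide six factors on each side. They give $\Pi<6\times10^{-6}$ and an error below $1.2\times10^{-5}$ on the same range.

Finally, let the system belong to both models, and let $\eta=2^{-p}$ be a tolerance, with $p$ a positive integer. Put $\mu_*=\eta^{-3/2}$, and take nodes $e^{j/p}$, with integer $j$, that cover $[\eta/e,\,2e\mu_*]$. Their number is $N=O(p^2)$. Define
\begin{equation}\label{global}
F_N^*=(1-\omega)F_N+\omega\,\frac{E\mu}{2},\qquad\omega=\frac{\mu^p}{\mu^p+\mu_*^p}.
\end{equation}

We first bound $(1-\omega)|F_N-F|$. For $\mu\le\eta$ it is $O(\eta)$, by Eqs.~(\ref{small}) and (\ref{err}). For $\eta\le\mu\le2\mu_*$, each of the $2p$ nearest factors of $\Pi$ is at most $\tanh\frac12<\frac12$, so it is at most $2\eta^2F$. For $\mu\ge2\mu_*$ we use $1-\omega\le\eta$ and $|F_N-F|\le F$.

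Next we bound $\omega|E\mu/2-F|$. For $\mu\ge\mu_*/2$ it is $O(\eta F)$, by Eq.~(\ref{law}). For smaller $\mu$ we use $\omega\le\eta$ and $E\mu/2\le CF$. Altogether,
\begin{equation}\label{unif}
\sup_{\mu>0}|F_N^*/F-1|=O(\eta)=O(e^{-C'\sqrt N}),
\end{equation}
where $C'>0$ is a constant. In dimensional form the kernel is $K_{ij}=4\pi D_{ij}R_{ij}F_N^*(\mu_{ij})$, with $\mu_{ij}=|v_i-v_j|R_{ij}/(2D_{ij})$. For non-interacting spheres, one table of the $a_j$ serves all pairs of sizes.

\section{Comparison with exact values}

For non-interacting spheres the values at the nodes follow from the known series \cite{SWC,HM}
\begin{equation}\label{series}
F=\frac{\pi}{2\mu}\sum_{m=0}^\infty(-1)^m(2m+1)\rho_m,\quad\rho_m=\frac{I_{m+1/2}(\mu)}{K_{m+1/2}(\mu)},
\end{equation}
where $I_\nu$ and $K_\nu$ are the modified Bessel functions.

It can be put in elementary form. Write $K_{m+1/2}=\sqrt{\pi/2\mu}\,e^{-\mu}Y_m$, so that $Y_0=1$, $Y_1=1+1/\mu$ and $Y_{m+1}=Y_{m-1}+(2m+1)Y_m/\mu$. The Wronskian relation gives $\rho_{m-1}+\rho_m=2e^{2\mu}/(\pi Y_{m-1}Y_m)$. Summing by parts with $2m+1=(m+1)^2-m^2$, we obtain
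\begin{equation}\label{elem}
F=\frac{e^{2\mu}}{\mu}\sum_{m=1}^\infty\frac{(-1)^{m-1}m^2}{Y_{m-1}Y_m}.
\end{equation}
Since $Y_{m+1}\ge[1+(2m+1)/\mu]Y_{m-1}$, the terms decrease in modulus once $m^2\ge\mu$. From there on, consecutive partial sums bracket $F$.

Table~\ref{tab} lists values obtained from Eq.~(\ref{elem}) by hand arithmetic; no simulation is involved. The approximant (\ref{Pade}) falls increasingly short over this range, and at $\mu=8$ it is $8.7\%$ too low.

\begin{table}[b]
\caption{\label{tab}The exact rate for non-interacting spheres, the approximant (\ref{Pade}) and the cubic formula (\ref{cubic}), with their relative errors.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\mu$ & $F$ & $F_{\rm P}$ & error & $F_{\rm c}$ & error\\ \hline
$1/2$ & 1.44385 & 1.4375 & $-0.4\%$ & 1.4415 & $-0.16\%$\\
1 & 1.82840 & 1.8000 & $-1.6\%$ & 1.8247 & $-0.20\%$\\
2 & 2.52555 & 2.4286 & $-3.8\%$ & 2.5214 & $-0.17\%$\\
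4 & 3.79967 & 3.5455 & $-6.7\%$ & 3.7963 & $-0.09\%$\\
8 & 6.16762 & 5.6316 & $-8.7\%$ & 6.1663 & $-0.02\%$
\end{tabular}
\end{ruledtabular}
\end{table}

To illustrate the bounds, take the five tabulated points as nodes, in increasing order. Equation~(\ref{rec}) gives
\[
a_1,\dots,a_5=0.8877,\ 1.0931,\ 0.9532,\ 1.0350,\ 0.9804 .
\]
At $\mu=3$, Eq.~(\ref{bounds}) yields $3.155<F<3.196$, and Eq.~(\ref{FN}) yields $F_5=3.176$. The series also gives $3.176$, whereas $F_{\rm P}=3$.

Because $c$ is close to one, Eq.~(\ref{free}) also suggests a short formula for non-interacting spheres:
\begin{equation}\label{cubic}
F_{\rm c}=\mu/2+X,\qquad X^3-X=\mu,\quad X\ge1 .
\end{equation}
In dimensional terms it reads
\[
(K-K^{\rm bal})^3=(K^{\rm dif})^2\,(K+K^{\rm bal}).
\]
At small $\mu$ it gives $1+\mu-\frac38\mu^2+\dots$, against the exact $1+\mu-\frac13\mu^2+\dots$. At large $\mu$, Eq.~(\ref{free}) shows that its relative error is asymptotic to $2(1-c)\mu^{-2/3}\approx0.0076\,\mu^{-2/3}$. At the tabulated points the error is below $0.21\%$. We have not proved this bound between or beyond these points, so Eqs.~(\ref{FN}) and (\ref{global}) should be used when a guarantee is needed.

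\section{Conclusion}

We have shown that the aggregation rate in an incompressible relative flow is governed by a positive-real function of the P\'eclet number, whatever the shape of the particles. A few values of the rate therefore confine it between explicit rational bounds. On any compact range of positive $\mu$, the gap closes exponentially fast in the number of geometrically spaced nodes. For spheres with the mobilities (\ref{mob}) in an incompressible flow, this gives a rational kernel of arbitrary uniform accuracy. For hydrodynamically interacting spheres we have also found the exact first correction to the ballistic rate. It comes from grazing trajectories, and its coefficient is fixed by the mean maximum of Brownian motion with a parabolic drift.

The bounds require values at the nodes. For non-interacting spheres Eq.~(\ref{elem}) supplies them to any precision. In other cases they must be computed, with their own error control. We have not extended the bounds to compressible relative velocities, for which we prove only the law (\ref{law}). That law assumes nonzero mobilities at capture, so it does not cover the contact singularities treated in Refs.~\cite{ZD94,ZD95}. A uniform error bound for the cubic formula remains open.

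\end{document}
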